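\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}

\newcommand{\BF}{\mathbb F}\newcommand{\BP}{\mathbb P}\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}\newcommand{\BT}{\mathbb T}\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}\newcommand{\CD}{\mathcal D}\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}\newcommand{\CK}{\mathcal K}\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\fe}{\mathfrak e}\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\Zl}{\BZ_\ell}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\PGL}{\mathrm{PGL}}\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\St}{\mathrm{St}}\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}\newcommand{\tor}{\mathrm{tor}}\newcommand{\diag}{\mathrm{diag}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]\newtheorem{cor}[thm]{Corollary}
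\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Eisenstein ideals and the old subvariety of $J_0(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Mazur's problem of describing the old subvariety of $J_0(N)$ as a quotient of the Jacobians of lower level. For every $N$ we solve it at all primes $\ell\nmid 6N$ which divide at most one of the numbers $p^2-1$, $p\mid N$. We solve it at all $\ell\nmid 6N$ when $N$ is a product of three distinct primes, or is divisible by $4$, by $9$ or by the cube of a prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N$ be a positive integer and $J_0(N)$ the Jacobian of $X_0(N)$. For each prime $p\mid N$, the maps $z\mapsto z$ and $z\mapsto pz$ give degeneracy maps $\alpha_p,\beta_p:X_0(N)\to X_0(N/p)$. The \emph{old subvariety} of $J_0(N)$ is the image of
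\[\iota_N=\sum_{p\mid N}(\alpha_p^*,\beta_p^*):\ \prod_{p\mid N}J_0(N/p)^2\longrightarrow J_0(N).\]
The problem of describing it up to isomorphism, rather than isogeny, goes back to Mazur (see \cite[\S2]{M2} and \cite{Ri2}). The identity component of $\ker(\iota_N)$ only records that the degeneracy maps commute (see \S2.1). So the problem is to compute the finite group
\[\Phi_N:=\pi_0\big(\ker(\iota_N)\big).\]
The earlier results known to us concern the degeneracy maps at one or two primes:
\begin{itemize}
\item for $p\nmid M$, the kernel of $J_0(M)^2\to J_0(Mp)$ is the Shimura subgroup of $J_0(M)$ (Ihara's lemma, see \cite{Ri1});
\item there are analogues when $p$ divides the lower level, in particular for $J_0(p)^2\to J_0(p^2)$ (see \cite{Kh}, \cite{L1}, \cite{L3});
\item the odd part of $\Phi_{pq}$ is built from two Shimura subgroups and a group of cuspidal classes (see \cite{Ri2}, and \cite{L2} for partial results at $2$).
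\end{itemize}
In this paper we allow any number of primes, with any exponents.

Fix a prime $\ell\nmid 6N$. Let $\BT=\Zl[T_q:q\nmid\ell N]$, and let $\fe$ be the Eisenstein maximal ideal generated by $\ell$ and the $T_q-q-1$. We call a prime $p$ \emph{special} if $\ell\mid p^2-1$. Let $D$ be the product of the primes exactly dividing $N$, and $r$ their number. For $C\ge1$, let $\Lambda_C$ be the module of functions $(\BZ/C)^\times\to\Zl$, modulo the span of the functions coming from proper divisors of $C$. Put $(\sigma_af)(x)=f(ax)$, and let $T_q$ act on $\Lambda_C$ as $\sigma_q+q\sigma_q^{-1}$. If $N=DC^2$, we let
\[\CK_N:=H_1\big((p^2-\sigma_p^2)_{p\mid D};\,\Lambda_C\big)\]
be the first Koszul homology group. If $N/D$ is not a square, we let $\CK_N:=0$.

\begin{thm}\label{main1}
For every maximal ideal $\fm\neq\fe$ of $\BT$ containing $\ell$, the localization $\Phi_{N,\fm}$ is generated by cuspidal divisor classes, and $\Phi_{N,\fm}\simeq\CK_{N,\fm}$. In particular it is zero unless $\fm$ is Eisenstein. The same holds for $\fm=\fe$ if
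\begin{equation}\tag{$*$}
p^3\mid N\text{ for some prime }p,\quad\text{or}\quad p^2\mid N\text{ for some prime }p\text{ which is not special.}
\end{equation}
\end{thm}

For example, if $N=DC^2$ with $r\geq1$ and $\ell\nmid\varphi(C)$, then over an unramified extension $\CO$ of $\Zl$ the group $\CK_N$ becomes $\bigoplus_\chi\big(\CO/(p^2-\chi(p)^2:p\mid D)\big)^{r-1}$, where $\chi$ runs over the primitive characters modulo $C$. When $(*)$ fails, the answer at $\fe$ has a different shape.

\begin{thm}\label{main2}
Suppose that $(*)$ fails and that $N$ has $n\geq3$ prime factors, counted with multiplicity. If no prime factor of $N$ is special, then $\Phi_{N,\fe}=0$. If $p$ is the only special one, then
\[\Phi_{N,\fe}\simeq\big(\Zl/(p-(-1)^n)\big)^2.\]
\end{thm}

\begin{thm}\label{main3}
If $N=p_1p_2p_3$ is a product of three distinct primes, then $\Phi_N\otimes\Zl$ is isomorphic to
\[\Big(\frac{\Zl}{(p_1-1,p_2-1,p_3-1)}\Big)^2\oplus\bigoplus_{i=1}^3\left[\Big(\frac{\Zl}{(p_i+1)}\Big)^2\oplus\frac{\Zl}{(p_j+1,p_k+1)}\oplus\frac{\Zl}{(p_i+1,p_j-1,p_k-1)}\right],\]
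where $\{i,j,k\}=\{1,2,3\}$.
\end{thm}

These theorems do not settle every case of Mazur's problem. We say nothing about primes $\ell\mid 6N$. Moreover, when $(*)$ fails and two or more prime factors of $N$ are special, we compute the $\fe$-part only in the case of Theorem~\ref{main3}.

The proof has two main steps. In \S2 we compute the relations among old cuspidal divisors, and reduce the rest of the problem to the open modular curves. In \S3 and \S4 we show that, with a suitable auxiliary level, the homology of these curves is a universal Galois module, and we deduce an exactness property of the degeneracy maps. In \S5 we remove the auxiliary level, and the theorems are proved in \S6. At Eisenstein ideals we use the generalized matrix algebras of \cite{BC}, as Wake and Wang-Erickson \cite{WWE} do for square-free level. Our bounds on weights in local cohomology follow the method of Stanley \cite{Sta} and Van den Bergh \cite{VdB} for modules of covariants.
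\\

\textbf{Notations}: $\mathfrak H$ is the upper half-plane, $\kappa$ is the $\ell$-adic cyclotomic character and $\omega$ is its reduction. We write $\Gal_F$ for the absolute Galois group of $F$, and put $G(m)=\PGL_2(\BZ/m)$ and $\Gamma_D=\SL_2(\BZ[1/D])$. The letter $\xi$ denotes a character of $G(m)$ factoring through the determinant, so that $\xi^2=1$. Unless specified, (co)homology has coefficients in $\Zl$, and $(\cdot)^\vee$ is the Pontryagin dual. Since $\ell\geq5$, elliptic points do not affect homology. A module is \emph{even} or \emph{odd} if the involution induced by $z\mapsto-\bar z$, that is by $\diag(-1,1)$, acts on it as $1$ or $-1$.

\section{Preliminaries}

\textbf{2.1. }Let $\CD(N)$ be the free $\Zl$-module on the cusps of $X_0(N)$ and $\CD^0(N)$ its degree zero part. Write $H^i_X(N)=H^i(X_0(N))$ and $H^1_Y(N)=H^1(Y_0(N))$. There are exact sequences, compatible with pull-back,
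\begin{equation}\label{res}
0\to H^1_X\to H^1_Y\to\CD^0\to0,\qquad 0\to\CD^0\to\CD\to H^2_X\to0.
\end{equation}
If $\CF$ is one of these functors or $J_0$, then $\bigoplus_N\CF(N)$ is a module over the polynomial ring in the commuting operators $\alpha_p^*,\beta_p^*$. We denote the part of level $N$ of its Koszul complex by
\[C_N(\CF):\quad\cdots\to\bigoplus_{p\mid N}\CF(N/p)^2\to\CF(N),\]
with $\CF(N)$ in degree $0$. By Atkin--Lehner theory $\bigoplus_NS_2(\Gamma_0(N))$ is a free module, so the complex formed from $H^1(X_0(\cdot),\BR)$ has no homology in positive degrees. As $J_0(N)=H^1(X_0(N),\BR/\BZ)$, the group $H_1(C_N(J_0))$ is finite. It therefore equals $\Phi_N$, and $\Phi_N\otimes\Zl=H_0(C_N(H^1_X))_\tor$.

The first sequence in (\ref{res}) comes from pulling back the exponential sequence of $J_0(N)$ along the divisor class map. Hence its connecting map on $H_1(C_N(\CD^0))$ sends a relation $\sum(\alpha_p^*E_p+\beta_p^*E'_p)=0$ to the component of the point $\pm([E_p],[E'_p])_p$ of $\ker(\iota_N)$. In particular its image is torsion, and we obtain an exact sequence
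\begin{equation}\label{five}
H_1(C_N(H^1_Y))\to H_1(C_N(\CD^0))\to\Phi_N\otimes\Zl\to H_0(C_N(H^1_Y))_\tor\to H_0(C_N(\CD^0)).
\end{equation}

\begin{lem}\label{cusps}
$(1)$ If $N=DC^2$, then $C_N(\CD)$ is quasi-isomorphic to the Koszul complex of $(p^2-\sigma_p^2)_{p\mid D}$ on $\Lambda_C$. Otherwise it is acyclic.

$(2)$ $C_N(H^2_X)$ is odd and supported at $\fe$. It is a tensor product over $p\mid N$. If $p\,\|\,N$, the factor at $p$ has $H_0=\Zl/(p+1)$ and $H_1=\Zl$. If $p^2\|N$, its only homology is $H_1=\Zl/(p+1)$. If $p^3\mid N$, it is acyclic.
\end{lem}
\begin{proof}
Part (2) holds because both degeneracy maps $X_0(Mp)\to X_0(M)$ have degree $p+1$ if $p\nmid M$, and degree $p$ otherwise.

The cusps of $X_0(N)$ are the $x/c$ with $c\mid N$ and $x\in(\BZ/(c,N/c))^\times$. So a cuspidal divisor is a family of functions of $x$, indexed by $c$. Filter by the conductor of these functions. The graded piece of conductor $C$ is a sum of copies of $\Lambda_C$, one for each $c$ with $C\mid(c,N/c)$. Fix $p$, and mark the copy with $v_p(c)=i$, $v_p(N/c)=j$ by the symbol $e_{i,j}$. Comparing widths of cusps, we find
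\begin{align*}
\alpha_p^*(fe_{i,j})&=p^{[i\le j]}f\,e_{i,j+1}+[j=0]\,\sigma_pf\,e_{i+1,0},\\
\beta_p^*(fe_{i,j})&=p^{[i\ge j]}f\,e_{i+1,j}+[i=0]\,\sigma_pf\,e_{0,j+1},
\end{align*}
where a bracket is $1$ if its condition holds and $0$ otherwise. In the same way $T_q=\beta_{q*}\alpha_q^*=\sigma_q+q\sigma_q^{-1}$. Thus each graded piece of the complex is obtained from $\Lambda_C$ by tensoring, over $\Zl[(\BZ/C)^\times]$, with one complex for each $p$.

If $p\mid C$, then $i,j\geq v_p(C)\geq1$, and the $e_{i,j}$ span a free module of rank one over the polynomials in $\alpha_p^*,\beta_p^*$. The factor at $p$ is then acyclic unless $v_p(N)=2v_p(C)$, in which case it is free of rank one in degree $0$. If $p\nmid C$, then $\alpha_p^*$ is injective, and its cokernel in level $p^n$ is free on $e_{n,0}$. On these cokernels $\beta_p^*e_{n-1,0}$ equals $pe_{n,0}$ for $n\geq2$, and $p^{-1}(p^2-\sigma_p^2)e_{1,0}$ for $n=1$. This proves (1).
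\end{proof}

\textbf{2.2. }Let $p^n\|N$ with $n\geq2$, and $G=G(p^n)$. For $s,t\in\{0,1\}$, let $B_{st}\subset G$ consist of the matrices whose lower left entry is divisible by $p^{n-2+s}$ and whose upper right entry is divisible by $p^t$. Since $B_{10}$ and $B_{01}$ generate $B_{00}$ and meet in $B_{11}$, there is an exact sequence, which defines $W_p$,
\begin{equation}\label{Wp}
0\to W_p\to\Zl[G/B_{11}]\to\Zl[G/B_{10}]\oplus\Zl[G/B_{01}]\to\Zl[G/B_{00}]\to0.
\end{equation}
Let $W=\bigotimes_{p^2\mid N}W_p$, a $G(N/D)$-module.

\begin{lem}\label{group}
Let $C^\bullet$ be the $\Zl$-dual of $C_N(H^1_Y)$. Then $H^i(C^\bullet)\simeq H_{r+1-i}(\Gamma_D,W)$, where reduced homology is meant if $N=D$. In particular $H_0(C_N(H^1_Y))_\tor\simeq H_r(\Gamma_D,W)_\tor^\vee$, and there is an exact sequence
\[0\to H_{r-1}(\Gamma_D,W)_\tor^\vee\to H_1(C_N(H^1_Y))\to\Hom(H_r(\Gamma_D,W),\Zl)\to0.\]
\end{lem}
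\begin{proof}
The group $\Gamma_D$ acts on the product of the trees at the primes $p\mid D$, with a cube as fundamental domain. The stabilizers of the faces are conjugates of the $\Gamma_0(d)$, $d\mid D$. Replace $W$ by the tensor product of the resolutions (\ref{Wp}). The inclusions among the stabilizers and among the $B_{st}$ induce exactly the degeneracy maps. So the resulting spectral sequence, which converges to $H_*(\Gamma_D,W)$, has two rows, and $E^1_{a,1}=C^{r-a}$. The row $E^1_{a,0}$ is the same complex formed from the groups $H_0(Y_0(\cdot))=\Zl$. It is acyclic if $N\neq D$, and is the chain complex of the cube if $N=D$. The last assertions are the universal coefficient theorem.
\end{proof}

\section{The homology of open modular curves as a Galois module}

\textbf{3.1. }In \S3 and \S4, $D$ is a square-free integer with $r$ prime factors, $m$ is prime to $D$, and $\ell\nmid 6mD$. Let $\CO$ be the ring of integers of an unramified extension of $\BQ_\ell$ inside $\bar\BQ_\ell$, enlarged when necessary, and $k$ its residue field. The algebra $\BT$ is now generated over $\CO$ by the $T_q$ with $q\nmid\ell mD$. For $d\mid D$ let
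\[Y_d=\Gamma_0(d)\backslash(\mathfrak H\times G(m)).\]
This is a possibly disconnected modular curve over $\BQ$, with good reduction at $\ell$. It carries commuting $\BQ$-rational actions of $G(m)$ and of the Atkin--Lehner involutions $w_p$, $p\mid d$.

\begin{defn}
A \textbf{type} at a prime $q$ is a character of the pro-$q$ group $\left(\begin{smallmatrix}1+q^a\BZ_q&\BZ_q\\0&1\end{smallmatrix}\right)$, for some $a\geq1$, whose restriction to the unipotent subgroup has order exactly $q^a$.
\end{defn}

We fix a type at each $q\mid m$, factoring through $G(m)$, and let $e_\psi\in\CO[G(m)]$ be the product of the corresponding idempotents. We fix signs $\epsilon_p$ for $p\mid D$. Finally we fix a maximal ideal $\fm$ occurring in $H_1(Y_D,\CO)$, with semi-simple representation $\bar\rho$ over $k$. By \cite{Ra}, either $\bar\rho$ is absolutely irreducible and finite flat at $\ell$, or $\bar\rho=\diag(\chi\omega,\chi^{-1})$ with $\chi$ unramified outside $m$. \textbf{We assume that $m>1$ if $\bar\rho$ is reducible.} Define
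\[\CH(d):=\{v\in e_\psi H_1(Y_d,\CO)_\fm:\ w_pv=\epsilon_pv\text{ for all }p\mid d\}.\]

Let $\Xi(d)$ be the set of representations $\rho$ over $\bar\BQ_\ell$, with semi-simplified reduction $\bar\rho$, of the following two kinds:
\begin{enumerate}
\item $\rho$ is attached to a newform of weight two, trivial character and level dividing $dm^\infty$, with $w_p=\epsilon_p$ at each $p\mid d$ dividing its level. We put $V_\rho=\rho$.
\item $\rho=\eta\kappa\oplus\eta^{-1}$, with $\eta$ of finite order and unramified outside $m$. We put $V_\rho=\eta\kappa$.
\end{enumerate}
This set is finite, because Swan conductors away from $\ell$ are unchanged by reduction.

In the Kirillov model of a generic representation of $\PGL_2(\BQ_q)$, a vector of a given type is supported on one coset of $1+q^a\BZ_q$ and transforms by a given character. So such a vector exists and is unique up to scalars. The same holds in a reducible principal series, whose other constituent is a character. Now raise the exponents in $m$ until all these vectors have level $m$; the original $\CH(d)$ is a direct summand of the new one. The Eichler--Shimura decomposition then reads
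\begin{equation}\label{char0}
\CH(d)\otimes\bar\BQ_\ell\simeq\bigoplus_{\rho\in\Xi(d)}V_\rho.
\end{equation}

\textbf{3.2. }The group $H_1(Y_d)$ is the Tate module of the generalized Jacobian $J^\#$ whose modulus is the sum of the cusps. This is a semi-abelian scheme over $\Zl$, and its cotangent space is the module of modular forms of weight two. Let $\CM(d)$ be the summand of this module, over $\CO$, which corresponds to $\CH(d)$.

\begin{lem}\label{qexp}
$(1)$ Each eigenspace of $T_\ell$ on $(\CM(d)/\ell)[\fm]$ has dimension at most one.

$(2)$ If $dp\mid D$, then $\alpha_p^*+\epsilon_p\beta_p^*$ is injective on $\CM(d)/\ell$.
\end{lem}
\begin{proof}
The cusps $(\infty,\diag(u,1))$ meet all components, so a form modulo $\ell$ is determined by its expansions there. The constant terms of these expansions vanish: by the choice of types if $m>1$, and because $\bar\rho$ is irreducible otherwise. Now (2) follows by looking at the smallest exponent which occurs in any of them.

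Over $\bar\BQ_\ell$, the module $\CM(d)$ has a basis of eigenforms indexed by $\Xi(d)$. Their Fourier coefficients at these cusps are products of values of local Kirillov functions. At $q\mid m$ the function is determined by the type, and we normalize its non-zero values to be roots of unity. At $p\nmid m$ it is $\BZ_p^\times$-invariant and supported in $\BZ_p$, and its values at the powers of $p$ have generating series
\[\frac{1}{1-t_pX+pX^2}\quad(p\nmid d),\qquad\frac{1+\epsilon_ppX}{1-t_pX+pX^2}\quad(p\mid d).\]
Here $t_\ell=T_\ell$, and $t_p=\tr\rho(\mathrm{Frob}_p)$ for $p\neq\ell$. The second formula is clear for $p$-old forms. It also holds for $p$-new forms, where $t_p=-\epsilon_p(p+1)$ and $a_p=-\epsilon_p$. By the Chebotarev theorem, $t_p$ lies in the image of $\BT$ for $p\neq\ell$. Hence there is one Fourier coefficient $\lambda$ such that every other has the form $f\mapsto\lambda(tf)$ with $t\in\BT[T_\ell]$. This gives (1).
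\end{proof}

The next lemma is close to Vatsal's theorem on multiplicative subgroups \cite{V}. For similar uses of the unbounded denominators theorem, see \cite{NN} and the references there.

\begin{lem}\label{ubd}
Let $M\geq3$ be prime to $\ell$, let $F=\BQ(\mu_M)$, and let $Y(M)_{/F}$ be the geometrically connected curve of level $\Gamma(M)$. Then $H^1(Y(M)_{\bar\BQ},\BF_\ell)^{\Gal_F}=0$.
\end{lem}
\begin{proof}
The cusps are $F$-rational and $\mu_\ell\not\subset F$, so an invariant class has no residues. If it is non-zero, it gives an $F$-isogeny onto the Jacobian with kernel $\BZ/\ell$. By pull-back we get a geometrically connected \'etale cyclic cover $X'\to X(M)$ of degree $\ell$, split at the cusp $\infty$. Choose a generator $f$ of its function field which is integral over $F[j]$, and expand it in $F((t))$ with $t=e^{2\pi iz/M}$.

Let $v\mid p$ be a finite place of $F$. The Tate curve gives a point of $X(M)$ over $\CO_{F,v}[[t]][1/p]$, and the cover splits over this ring. For $p\neq\ell$ this is Abhyankar's lemma. For $p=\ell$, the kernel of the isogeny of abelian schemes is \'etale by \cite{Ra}, so the cover extends to an \'etale cover over $\CO_{F,v}$. Thus the coefficients of $f$ are bounded at every $v$, and they are integral at almost all $v$ by Eisenstein's theorem.

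By \cite[Theorem 1.0.1 and Remark 6.3.1]{CDT}, a modular form for a subgroup of finite index in $\SL_2(\BZ)$, with algebraic integer coefficients, is modular for a congruence subgroup. So $X'$ corresponds to a normal congruence subgroup of index $\ell$ in $\Gamma(M)$, all of whose cusps have width $M$. This contradicts Wohlfahrt's theorem.
\end{proof}

\begin{prop}\label{cyclic}
If $\CH(d)\neq0$, its maximal semi-simple quotient as a $\BT[\Gal_\BQ]$-module is $\bar\rho$ in the irreducible case, and $\chi\omega$ in the reducible case. The maps $\alpha_{p*}:\CH(dp)\to\CH(d)$ are surjective.
\end{prop}
\begin{proof}
By (\ref{char0}), each simple quotient is a constituent of $\bar\rho$. Suppose that $\chi^{-1}$ is a quotient. It gives a class in $H^1(Y_d,k)$ which, by Lemma~\ref{ubd}, dies at a level $M=dm^a$. On each component this class is a character factoring through reduction modulo $M$. It factors through reduction modulo $d$, because the kernel of $\SL_2(\BZ/m^a)\to G(m)$ has order prime to $\ell$. So the class is invariant under $\SL_2(\BZ/m)$. This is impossible, since a type is non-trivial on unipotent elements.

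The maximal semi-simple quotient is therefore $V^s$, with $V=\bar\rho$ or $\chi\omega$. We now argue as in \cite[Ch.~II]{M1}. By \cite{Ra}, $V^s$ extends uniquely to a finite flat quotient of $J^\#[\ell]\otimes k$ over $\Zl$. Its cotangent space $\mathrm{Cot}(V)^s$ injects into $(\CM(d)/\ell)[\fm]$, and $\mathrm{Cot}(V)\neq0$ because $V$ is ramified at $\ell$. By the Eichler--Shimura relation, $T_\ell$ acts on cotangent spaces through the Verschiebung, hence in the same way on each copy of $\mathrm{Cot}(V)$. So it has an eigenspace of dimension at least $s$, and $s=1$ by Lemma~\ref{qexp}(1).

Finally, a simple quotient of the cokernel of $\alpha_{p*}$ would have a non-zero cotangent space killed by $\alpha_p^*+\epsilon_p\beta_p^*$. This is excluded by Lemma~\ref{qexp}(2).
\end{proof}

\section{Deformation rings and degeneracy maps}

We keep the data of \S3.1. All lifts of $\bar\rho$, local or global, have determinant $\kappa$. In the reducible case, conjugation by the diagonal torus fixes $\bar\rho$ and so grades all the lifting rings below. Upper right entries have weight $1$, diagonal entries weight $0$ and lower left entries weight $-1$. A subscript $n\in\BZ$ denotes the part of weight $n$.

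\textbf{4.1. }Let $p\mid D$, and let $B^{\rm ur}$ be the coordinate ring of the $\CO$-scheme of $2\times2$ matrices $F$ of determinant $p$. Let $Z$ be the scheme of pairs $(L,F)$, where $L$ is a line, and $F$ acts as $-\epsilon_pp$ on $L$ and as $-\epsilon_p$ on the quotient. It is a torsor over $\BP^1$ under $\CO(-2)$. The triples $(L,F,X)$, where $X$ is a matrix killing $L$ with image in $L$, form a line bundle over $Z$, with ring of functions $B^{\rm st}=\bigoplus_{j\geq0}H^0(Z,\CO(2j))$. Put
\[I=\bigoplus_{j\geq1}H^0(Z,\CO(2j)),\qquad B=B^{\rm ur}\oplus I\subset B^{\rm ur}\times B^{\rm st}.\]
The direct image of $\CO_Z$ on $\BP^1$ is filtered with quotients $\CO(2i)$, $i\geq0$. Hence $I$ is $\CO$-flat, its formation commutes with reduction modulo $\ell$, and $B$ is generated by the entries of $F$ and $X$. We have $FXF^{-1}=pX$, so $B$ carries a tame representation with Frobenius $F$ and monodromy $X$. Its $\bar\BQ_\ell$-points are the unramified representations and the Steinberg representations of sign $\epsilon_p$. Completing at $\bar\rho$ gives an exact sequence
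\begin{equation}\label{local}
0\to I_p\to R_p\to R_p^{\rm ur}\to0,
\end{equation}
where $R_p$ is a quotient of the local lifting ring $R_p^\square$ (compare the unipotent rings of \cite{BKM}). Some of these terms may be zero.

Let $P$ be a graded $k$-algebra generated by finitely many elements of weights $1,0,-1$, which generate a maximal ideal $\fn$. We write $R\Gamma_+$ for local cohomology with respect to the generators of weight $\geq0$, and $R\Gamma_-$ for those of weight $\leq0$. These are unchanged when $P_0$ is completed, and so make sense for the sum of the graded pieces of the completion of $P$.

\begin{defn}
A complex $K$ of graded modules has \textbf{upper bound} $(w,i)$ if $H^j_+(K)_n=0$ whenever $n>w$, and whenever $n=w$ and $j<i$. It has \textbf{lower bound} $(w,i)$ if the same holds for $H^j_-(K)_{-n}$.
\end{defn}

By the K\"unneth formula, bounds add under tensor products over $k$. A polynomial ring in one variable of weight $1$, $0$ or $-1$ has upper bound
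\begin{equation}\label{bounds}
(-1,1),\quad(0,1)\quad\text{or}\quad(0,0)
\end{equation}
respectively. By the long exact sequence, taking the Koszul complex on an element of weight $1$, $0$ or $-1$ subtracts the corresponding pair. For lower bounds the weights $1$ and $-1$ are exchanged.

\begin{lem}\label{loc}
The modules $R_p^{\rm ur}/\ell$ and $I_p/\ell$ are zero or Cohen--Macaulay of dimension $3$. In the reducible case, $(-1,2)$ is both an upper and a lower bound for them.
\end{lem}
\begin{proof}
The ring $R_p^{\rm ur}/\ell$, if non-zero, is a power series ring in three variables, of weights $1,0,-1$.

Suppose that $p\not\equiv1\pmod\ell$. Then $F$ determines $L$, so $Z_k$ is a smooth affine surface, and $I/\ell$ is the ideal of the zero section of a line bundle on it. In the reducible case $I_p/\ell$ is zero or $\nu\,k[[u,u',\nu]]$, where $u,u'$ have weights $1,-1$ and $\nu$ has weight $\pm1$. By (\ref{bounds}), one of its two bounds is $(-1,2)$, and the other is the stronger bound $(-2,1)$.

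Suppose that $p\equiv1\pmod\ell$. Then $Z_k$ is the total space of $\CO(-2)$. Hence $I/\ell$ is the degree zero part of $\nu\,k[x,y,\nu,\nu']$, where $x,y$ have degree $1$ and $\nu,\nu'$ have degree $-2$. Away from the origin it is a line bundle on a smooth threefold. Its local cohomology is computed with the Laurent monomials
\[\nu\cdot x^iy^j\nu^a\nu'^b,\qquad i+j=2(a+b+1),\qquad\text{of weight }(i-j)/2.\]
The origin is defined by $(x,y)\cap(\nu,\nu')$. Neither $H^2_{(x,y)}$ nor $H^2_{(\nu,\nu')}$ contains such a monomial, so the depth is $3$ by Mayer--Vietoris. The support of $R\Gamma_+$ is defined by $(x)\cap(\nu,\nu')$. So $H^1_+$ comes from $H^1_{(x)}$, $H^2_+$ comes from $H^3_{(x,\nu,\nu')}$, and there is nothing else. In the first, $i\leq-1$ and $a,b\geq0$, so the weight $i-(a+b+1)$ is at most $-2$. In the second, $j\geq0$ and $a,b\leq-1$, so the weight $(a+b+1)-j$ is at most $-1$. The lower bound follows by symmetry.
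\end{proof}

By Fontaine--Laffaille theory (see \cite[\S2.4.1]{CHT}), the ring $R^{\rm fl}_\ell$ of finite flat lifts at $\ell$ is a power series ring over $\CO$ in four variables. In the reducible case their weights are $1,1,0,-1$, and every such lift is an extension of an unramified character $\eta^{-1}$ by $\eta\kappa$. So $R^{\rm fl}_\ell/\ell$ has upper bound $(-2,3)$ and lower bound $(-1,2)$.

\textbf{4.2. }Fix a complex conjugation $\tau$, and choose the basis so that $\bar\rho(\tau)$ is diagonal. Let $R$ be the universal ring for lifts $\rho=\left(\begin{smallmatrix}\mathsf a&\mathsf b\\\mathsf c&\mathsf d\end{smallmatrix}\right)$ which are unramified outside $\ell mD$ and have $\rho(\tau)$ diagonal. In the irreducible case we also fix the value $\mathsf b(g_0)$ for one $g_0$ at which it is a unit, so that $R$ is the usual deformation ring.

\begin{lem}\label{pres}
There is a presentation
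\[R\simeq\Big(\widehat{\bigotimes}_{v\mid\ell D}R_v^\square\Big)[[x_1,\dots,x_g]]/(f_1,\dots,f_h).\]
In the irreducible case $h-g=3r+4$. In the reducible case the $x_i$ and $f_j$ are homogeneous of weights $1,0,-1$, and in each weight the $f_j$ outnumber the $x_i$ by $r+1$.
\end{lem}
\begin{proof}
This is the usual relative obstruction theory (see \cite[\S4.1]{Ki}). First ignore the condition on $g_0$. Let $V=\ad^0\bar\rho$, and let $Z^1_\tau(V)$ be the space of global cocycles vanishing at $\tau$. The $x_i$ are dual to the kernel of $Z^1_\tau(V)\to\bigoplus_{v\mid\ell D}Z^1(\BQ_v,V)$. Allowing some $f_j$ to be zero, we may take $h$ to be the dimension of its cokernel plus that of the kernel of $H^2(V)\to\bigoplus_{v\mid\ell D}H^2(\BQ_v,V)$. The last map is surjective by Poitou--Tate duality, since either $m>1$ or $H^0(V^*(1))=0$. By the Euler characteristic formulas, $\dim Z^1-\dim H^2$ equals $\dim V$ for the global cocycles $Z^1_\tau$, equals $\dim V$ at each $p\mid D$, and equals $2\dim V$ at $\ell$. So $h-g=(r+1)\dim V$.

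In the irreducible case the condition on $g_0$ adds one equation. In the reducible case the construction is equivariant for the torus, and the same count applies to each of the three weight spaces of $V$.
\end{proof}

Let $A=R\otimes_{R_\ell^\square}R_\ell^{\rm fl}$. For $d\mid D$, let $A(d)$ be its quotient obtained by imposing $R_p$ at $p\mid d$ and $R_p^{\rm ur}$ at $p\mid D/d$. Define a Galois module of column vectors by
\[\CA(d)=\begin{cases}A(d)\oplus A(d)&\text{if $\bar\rho$ is irreducible,}\\A(d)_0\oplus A(d)_{-1}&\text{if $\bar\rho$ is reducible.}\end{cases}\]
In the reducible case, $A_0$ is topologically generated by the $\mathsf a(g)$, $\mathsf d(g)$ and $\mathsf b(g)\mathsf c(g')$, hence by traces, and $A_{-1}$ is generated over $A_0$ by the $\mathsf c(g)$. So in both cases $\CA(d)$ is generated by the vector $e_1=(1,0)$ under the traces and $\Gal_\BQ$. We shall use the following theorems.
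\begin{enumerate}
\item[(F1)] In the irreducible case, $A$ is finite over $\CO$, the ring $A[1/\ell]$ is reduced, and its points are modular (\cite[Theorem 1.1]{Di}, extending the work of Wiles and Taylor--Wiles). This requires $\bar\rho$ to remain absolutely irreducible over the quadratic subfield of $\BQ(\mu_\ell)$. It does, because the projective image of inertia at $\ell$ has an element of order $\ell\pm1>2$.
\item[(F2)] In the reducible case, the ring of pseudo-deformations with fixed determinant which are reducible at $\ell$ is finite over the Iwasawa algebra of weights (\cite[Theorem 5.1.2]{P}). The ring $A_0$ is a quotient of it on which the weight is fixed, so $A_0$ is finite over $\CO$.
\item[(F3)] In the reducible case, an irreducible lift over $\bar\BQ_\ell$ which is ordinary at $\ell$ is modular (\cite{SW}).
\item[(F4)] If $\rho$ comes from a newform without complex multiplication, then $H^1_f(\BQ,\ad\rho)=0$ (\cite{NT}).
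\end{enumerate}
Both (F2) and (F3) apply because $\chi^2\omega$ is odd and is non-trivial on inertia at $\ell$.

\begin{prop}\label{exactA}
Each $\CA(d)$ is free of finite rank over $\CO$, and the alternating sums of the natural maps form an exact sequence
\[\CA(D)\to\bigoplus_{p\mid D}\CA(D/p)\to\cdots\to\CA(1)\to0.\]
\end{prop}
\begin{proof}
For a choice of $M_p\in\{I_p,R_p,R_p^{\rm ur}\}$ at each $p\mid D$, let $M=(\widehat\bigotimes M_p\,\widehat\otimes\,R_\ell^{\rm fl})[[x_1,\dots,x_g]]$. Let $K$ be the Koszul complex of $f_1,\dots,f_h$ on $M/\ell$, placed in cohomological degrees $\leq0$. We claim that $H^j(K)=0$ for $j<0$; in the reducible case we claim this only in weights $0$ and $-1$.

Granting the claim, the Koszul complex on the $\CO$-flat module $M$ has cohomology only in degree $0$, and this is $\CO$-flat (in those weights). The tensor product of the sequences (\ref{local}) therefore stays exact on taking the quotient by the $f_j$, which is the proposition. By (\ref{local}), it suffices to prove the claim when each $M_p$ is $I_p$ or $R_p^{\rm ur}$. Then $M/\ell$ is zero or Cohen--Macaulay of dimension $3r+4+g$, by Lemma~\ref{loc}.

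In the irreducible case this dimension is $h$, and $H^0(K)$ has finite length by (F1). So the $f_j$ form a regular sequence.

In the reducible case we pass to the sums of the graded pieces, and let $P$ be the graded ring over which we work. A product of generators of weights $1$ and $-1$ has weight $0$. So the union of the supports of $R\Gamma_+$ and $R\Gamma_-$ is cut out by the maximal ideal of $P_0$, and their intersection is $\fn$. By (F2), the cohomology of $K$ is supported on this union. Mayer--Vietoris gives an exact sequence
\[H^j_+(K)\oplus H^j_-(K)\to H^j(K)\to H^{j+1}_\fn(K).\]
Since $M/\ell$ has depth $h+1$, the last term vanishes for $j<0$. The three pairs in (\ref{bounds}) add up to $(-1,2)$. Hence by Lemmas~\ref{loc} and \ref{pres}, $K$ has
\begin{align*}
\text{upper bound}\quad&r(-1,2)+(-2,3)-(r+1)(-1,2)=(-1,1),\\
\text{lower bound}\quad&r(-1,2)+(-1,2)-(r+1)(-1,2)=(0,0).
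\end{align*}
So for $j<0$, the group $H^j_+(K)$ vanishes in weights $\geq-1$ and $H^j_-(K)$ vanishes in weights $\leq0$. The claim follows.
\end{proof}

\textbf{4.3. }We now compare $\CA(d)$ with $\CH(d)$.

\begin{lem}\label{generic}
We have $\CA(d)\otimes\bar\BQ_\ell\simeq\bigoplus_{\rho\in\Xi(d)}V_\rho$.
\end{lem}
\begin{proof}
By local-global compatibility, every $\rho\in\Xi(d)$ gives a point of $A(d)$ in a suitable basis, and every point of $A(d)$ coming from a cusp form lies in $\Xi(d)$. In the irreducible case the lemma now follows from (F1). In the reducible case, let $x$ be a point of the Artinian ring $A(d)_0\otimes\bar\BQ_\ell$, with local ring $A_x$. The module $\CA(d)[1/\ell]$ is crystalline at $\ell$, since the finite quotients of $\CA(d)$ are flat.

Suppose that some $\mathsf b(g)\mathsf c(g')$ is non-zero at $x$. Then $\CA(d)_x$ is free of rank two over $A_x$ and deforms an irreducible representation $\rho$, which is modular by (F3). It has no complex multiplication, since $\chi^2\omega$ is not quadratic. Local components of cusp forms are generic, so $H^1(\BQ_q,\ad\rho)$ is unramified for all $q\neq\ell$. As $A_x$ is generated by traces, its tangent space injects into $H^1_f(\BQ,\ad\rho)$. So $A_x$ is a field by (F4), and $\CA(d)_x=V_\rho$.

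Otherwise $\mathsf a$ and $\mathsf d$ specialize to characters $\eta\kappa$ and $\eta^{-1}$, with $\eta$ unramified outside $m$. A linear form on the fibre of $A(d)_{-1}$ at $x$, applied to $\mathsf c$, gives a cocycle for $\eta^{-2}\kappa^{-1}$ which is crystalline at $\ell$. Its class is locally trivial everywhere, because the local $H^1_f$ at $\ell$ and the local $H^1$ elsewhere are zero. The group of such classes is dual to a subgroup of $H^2(\BZ[1/\ell mD],\eta^2\kappa^2)$, which vanishes by \cite{So}. So the cocycle is a coboundary, and it is zero since it vanishes at $\tau$. Hence $A(d)_{-1}$ vanishes at $x$. Then $\mathsf d$ is a character with values in $A_x$, unramified at $\ell$ and so of finite order. Its values generate $A_x$, which is therefore a field, and $\CA(d)_x=\eta\kappa$.
\end{proof}

\begin{prop}\label{exactH}
The maps $\alpha_{p*}$ form an exact sequence
\[\CH(D)\to\bigoplus_{p\mid D}\CH(D/p)\to\cdots\to\CH(1)\to0.\]
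\end{prop}
\begin{proof}
By Proposition~\ref{cyclic} and Nakayama's lemma, $\CH(D)$ is generated over $\BT[\Gal_\BQ]$ by a vector on which $\tau$ has the same eigenvalue as on $e_1$. Its image $v_d$ generates $\CH(d)$. Both $v_d$ and $e_1$ have a non-zero component in each $V_\rho$, and these components lie in the same eigenline of $\tau$. So by (\ref{char0}) and Lemma~\ref{generic}, there is an isomorphism $\CA(d)\otimes\bar\BQ_\ell\simeq\CH(d)\otimes\bar\BQ_\ell$ of $\BT[\Gal_\BQ]$-modules sending $e_1$ to $v_d$. Since $\CA(d)$ and $\CH(d)$ are torsion-free and generated by these vectors, it identifies $\CA(d)$ with $\CH(d)$, compatibly in $d$. Now apply Proposition~\ref{exactA}.
\end{proof}

\section{Removing the auxiliary level}

\textbf{5.1. }We return to the groups $\Gamma_D$, where $D$ is square-free with $r$ prime factors.

\begin{lem}\label{twist}
Let $p\neq\ell$, and let $B$ be $G(p^n)$ or one of the groups $B_{st}$. If $\xi\neq1$, then $H_*(B,\xi)=0$.
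\end{lem}
\begin{proof}
The character $\xi$ is non-trivial on $B$, which contains the diagonal torus. We may assume that it is trivial on the largest normal $p$-subgroup, and pass to the quotient $\BF_p^\times$ or $G(p)$. If this has order prime to $\ell$ we are done. Otherwise a Sylow $\ell$-subgroup lies in a cyclic torus on which $\xi$ is non-trivial, and we conclude by transfer.
\end{proof}

\begin{prop}\label{vanish}
Let $(m,D)=1$ and $\ell\nmid6mD$, and let $U$ be a $G(m)$-module which is free of finite rank over $\Zl$. If $H_*(G(m),U\otimes\xi)=0$ for all $\xi\neq1$, then $H_j(\Gamma_D,U)$ is supported at $\fe$ for $j\leq r$. If moreover $H_*(G(m),U)=0$, then $H_j(\Gamma_D,U)=0$ for $j\leq r$.
\end{prop}
\begin{proof}
Put $\tilde H_j(m)=H_j(\Gamma_D,\CO[G(m)])$. We use the Hochschild--Serre spectral sequence
\begin{equation}\label{HS}
H_a(G(m),U\otimes\tilde H_b(m))\Longrightarrow H_{a+b}(\Gamma_D,U\otimes\CO).
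\end{equation}
As in Lemma~\ref{group}, $\tilde H_*(m)$ is computed from the groups $H_0(Y_d)$ and $H_1(Y_d)$. In the setting of \S3.1 we have $e_\psi H_0(Y_d,\CO)_\fm=0$, and the complex formed from the $H_1$ is the sum over all signs $(\epsilon_p)$ of the complexes in Proposition~\ref{exactH}. Hence
\begin{equation}\label{full}
e_\psi\tilde H_j(m)_\fm=0\quad\text{for }j\leq r.
\end{equation}

Now let $m=m_1m_2$ with $(m_1,m_2)=1$ and $m_1>1$, and let $\psi$ consist of types at the primes of $m_1$ only. We show that $e_\psi\tilde H_j(m)=0$ for $j\leq r$, by induction on the number of primes of $m_2$. By the inductive hypothesis, no type at a prime $q\mid m_2$ occurs in these modules. Any non-trivial eigencharacter of the unipotent subgroup at $q$ would extend to a type occurring there. So this subgroup acts trivially, and so does $\SL_2(\BZ/m_2)$. Suppose that $j\leq r$ is minimal with $e_\psi\tilde H_j(m)\neq0$. Then $G(m_2)$ acts on some non-zero summand by a character $\xi$. Multiplication by $\xi$ is a $\Gamma_D$-automorphism of $\CO[G(m)]$, so we may assume that $\xi=1$. By minimality $e_\psi\tilde H_j(m_1)=H_0(G(m_2),e_\psi\tilde H_j(m))\neq0$, contrary to (\ref{full}).

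It follows in the same way that $\SL_2(\BZ/m)$ acts trivially on $\tilde H_j(m)$ for $j\leq r$. So $\tilde H_j(m)$ is the sum of its $\xi$-eigenspaces, and (\ref{HS}) gives the second assertion.

For the first, we must show that the eigenspace for $\xi=1$ is supported at $\fe$. Suppose that $\fm\neq\fe$ occurs in it, with $j\leq r$ minimal. By Lemma~\ref{twist} and (\ref{HS}) with $U=\Zl$, we have $\tilde H_j(1)_\fm\neq0$. At square-free level $\fe$ is the only Eisenstein maximal ideal. So $\bar\rho$ is irreducible, which contradicts (\ref{full}) for $m=1$.
\end{proof}

\textbf{5.2. }Let $\St_p$ be the kernel of $\Zl[\BP^1(\BF_p)]\to\Zl$. For $p\nmid D$, the group $\Gamma_{Dp}$ is the amalgam of two copies of $\Gamma_D$ along the stabilizer of a point of $\BP^1(\BF_p)$. For a $G(m)$-module $U$ with $(m,Dp)=1$, excision gives an exact sequence
\begin{equation}\label{amalgam}
H_j(\Gamma_D,U\otimes\St_p)\to H_j(\Gamma_D,U)\to H_j(\Gamma_{Dp},U)\xrightarrow{\partial_p}H_{j-1}(\Gamma_D,U\otimes\St_p)\to H_{j-1}(\Gamma_D,U).
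\end{equation}

\begin{cor}\label{stable}
If $p\neq\ell$ is not special, then $H_j(\Gamma_D,U)\simeq H_j(\Gamma_{Dp},U)$ for $j\leq r$.
\end{cor}
\begin{proof}
The order of $G(p)$ is prime to $\ell$, and $\St_p$ contains no character. So Proposition~\ref{vanish} applies to $U\otimes\St_p$.
\end{proof}

From now on, $Q$ denotes a product of $s\geq2$ distinct primes, none of them special or equal to $\ell$.

\begin{lem}\label{base}
The ideal $\fe$ does not occur in $S_2(\Gamma_0(Q))$. For $j\leq s$, the group $H_j(\Gamma_Q)$ is $\Zl$ if $j=0,2$ and zero otherwise, and $H_2(\Gamma_Q)$ is odd.
\end{lem}
\begin{proof}
By Ribet's lemma, a cusp form at $\fe$ would give a non-zero class in $H^1(\BQ,\omega^{-1})$. This class is split at $\ell$ by flatness, and unramified at $q\mid Q$ because $q^2\not\equiv1\pmod\ell$. As $\ell\nmid B_2$, this contradicts Herbrand's theorem. So $C_Q(H^1_Y)_\fe=C_Q(\CD^0)$. By Lemma~\ref{cusps} and (\ref{res}), its only homology is an odd copy of $\Zl$ in degree $s-1$. We conclude by Lemma~\ref{group} and Proposition~\ref{vanish}.
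\end{proof}

\begin{lem}\label{steinberg}
Let $p$ be special, and put $L_j=\Zl/(p+(-1)^j)$ for $j\geq1$ and $L_j=0$ for $j\leq0$.

$(1)$ If $p\nmid D$ and $r\geq2$, then for $j=1,2$ the natural map $H_j(\Gamma_D,\St_p)\to H_j(G(p),\St_p)\simeq L_j$ is an isomorphism, and these groups are even.

$(2)$ For $j\leq s$, the even part of $H_j(\Gamma_Q,\St_p)$ is $L_j$ and the odd part is $L_{j-2}$.
\end{lem}
\begin{proof}
Let $G=G(p)$, with Borel subgroup $B$. Its Sylow $\ell$-subgroup is cyclic and is inverted by its normalizer. So $H_1(G)=H_2(G)=0$ and $H_3(G)=\Zl/(p^2-1)$, whence $H_j(G,\St_p)=H_{j+1}(G,B)=L_j$ for $j=1,2$.

We use the theory of blocks with cyclic defect (see \cite[Ch.~V]{Al}). The principal block of $G$ has two simple modules, the trivial one and the head of $\St_p$. Let $P$ be the projective cover of $\St_p$. Its character is the sum of the Steinberg character and the exceptional characters, and its endomorphism ring is generated by one element. So $\mathrm{End}(P)=\Zl[y]/(yy')$, where $y'$ is a monic polynomial in $y$ and $\Hom(P,\St_p)=\mathrm{End}(P)/y$. The complex
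\[L:\quad\cdots\xrightarrow{y}P\xrightarrow{y'}P\xrightarrow{y}P\to\St_p,\]
with $\St_p$ in degree $0$, becomes exact under $\Hom(P,\cdot)$. So its homology has only trivial constituents, and $G$ acts trivially on it. Since $H_*(G,P)=0$, we have $H_*(G,L)=H_*(G,\St_p)$. Together with $H_1(G)=H_2(G)=0$, this gives $H_j(L)=L_j$ for $j\leq2$, and then for all $j$ by periodicity.

By Proposition~\ref{vanish} applied to $P$, the spectral sequence $E^2_{a,b}=H_a(\Gamma_D,L_b)$ computes $H_{a+b}(\Gamma_D,\St_p)$ in degrees $\leq r$. Now (1) holds because $H_1(\Gamma_D)=0$ and one of $L_1,L_2$ is zero. For (2), by Lemma~\ref{base} only the columns $a=0$ and $a=2$ occur in this range. The first is even and the second is odd, so there are no differentials or extension problems.
\end{proof}

The following should be compared with Hutchinson's computations of $H_2(\Gamma_D)$ for $6\mid D$ \cite{H1} and of $H_3(\SL_2(\BQ))$ \cite{H2}, where the numbers $p\pm1$ already appear.

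\begin{cor}\label{H3}
If $r\geq3$, then $H_3(\Gamma_D)\simeq\bigoplus_{p\mid D}\Zl/(p+1)$, and this group and $H_2(\Gamma_D)_\tor$ are even.
\end{cor}
\begin{proof}
By Corollary~\ref{stable} we may assume that $D=QD'$, where $s\geq3$ and all primes of $D'$ are special. Invert these primes one at a time, using (\ref{amalgam}) and Lemma~\ref{steinberg}(1). We find that $H_2(\Gamma_Q)=\Zl$ injects into $H_2(\Gamma_D)$ with even cokernel, and that the order of $H_3(\Gamma_D)$ is at most that of $\bigoplus_{p\mid D'}\Zl/(p+1)$. The map $\partial_p:H_3(\Gamma_D)\to\Zl/(p+1)$ is surjective on the image of $H_3(\Gamma_{Qp})$, because $H_2(\Gamma_Q)$ is torsion-free. The other $\partial_{p'}$ vanish on this image. So $\bigoplus\partial_p$ is surjective, hence bijective.
\end{proof}

\section{Proof of the main theorems}

\textbf{Proof of Theorem~\ref{main1}: }By (\ref{Wp}) and Lemma~\ref{twist}, we have $H_*(G(p^n),W_p\otimes\xi)=0$ for $\xi\neq1$. This also holds for $\xi=1$ if $p$ is a prime as in $(*)$, because the inclusions among the four groups $B_{st}$ are then isomorphisms on homology. Indeed, for $n\geq3$ they are all extensions of $\BF_p^\times$ by $p$-groups, and for $p$ not special they have order prime to $\ell$.

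Let $\fm\neq\fe$, or assume $(*)$. By the K\"unneth formula and Proposition~\ref{vanish}, $H_j(\Gamma_D,W)_\fm=0$ for $j\leq r$. By Lemma~\ref{group}, the first and fourth terms of (\ref{five}) vanish at $\fm$. So the divisor class map $H_1(C_N(\CD^0))_\fm\to\Phi_{N,\fm}$ is an isomorphism. By Lemma~\ref{cusps}(2) the complex $C_N(H^2_X)_\fm$ is acyclic, so we may replace $\CD^0$ by $\CD$. Lemma~\ref{cusps}(1) now gives the theorem.\qed
\\

\textbf{Proof of Theorem~\ref{main2}: }If no prime factor is special, then $N$ is square-free, and $\Phi_{N,\fe}=0$ by Lemma~\ref{base}. Otherwise $N=D$ or $N=Dp^2$. Choose $Q$ divisible by the non-special primes of $N$, with $s>n$. We claim that
\begin{equation}\label{shift}
H_r(\Gamma_D,W)\simeq H_{n-1}(\Gamma_Q,\St_p),\qquad H_{r-1}(\Gamma_D,W)_\tor\hookrightarrow H_{n-2}(\Gamma_Q,\St_p).
\end{equation}
If $N=D$, then $n=r$. We may replace $D$ by $Qp$ by Corollary~\ref{stable}, and the claim follows from (\ref{amalgam}) and Lemma~\ref{base}. If $N=Dp^2$, then $n=r+2$ and we may replace $D$ by $Q$. By (\ref{Wp}) there is an exact sequence $0\to W\to U\to\St_p\to0$, where $U$ is the kernel of $\Zl[G/B_{11}]\to\Zl[G/B_{10}]$. The module $U$ is induced from a module for the Borel subgroup which has no invariants under the unipotent radical. So $H_j(\Gamma_Q,U)=0$ for $j\leq s$ by Proposition~\ref{vanish}, and (\ref{shift}) follows. The groups $H_j(\Gamma_D,W)$, $j\leq r$, are supported at $\fe$, by the previous proof.

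Since $n\geq3$, some prime $q\mid D$ is not special, and $q^2-\sigma_q^2$ is a unit at $\fe$. So $C_N(\CD)_\fe$ is acyclic, and $H_i(C_N(\CD^0))_\fe=H_{i+1}(C_N(H^2_X))$. By Lemma~\ref{cusps}(2), this is zero for $i=0$. For $i=1$ it is zero if $n\geq4$, and an odd copy of $\Zl/(p+1)$ if $n=3$.

We now apply (\ref{five}), Lemma~\ref{group} and Lemma~\ref{steinberg}(2). If $n\geq4$, we get $\Phi_{N,\fe}\simeq L_{n-1}\oplus L_{n-3}$. If $n=3$, the first term of (\ref{five}) is even and the fourth is an even copy of $L_2$, so the odd and even parts of $\Phi_{N,\fe}$ are both $\Zl/(p+1)$. In either case this is the stated group.\qed
\\

\textbf{Proof of Theorem~\ref{main3}: }By Lemma~\ref{group} and Corollary~\ref{H3}, the first and fourth terms of (\ref{five}) are even, and the fourth is $\bigoplus_i\Zl/(p_i+1)$. The quotient $\CD^0$ of $H^1_Y$ is odd, because $z\mapsto-\bar z$ fixes every cusp of square-free level and reverses the orientation. Therefore
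\[\Phi_N\otimes\Zl\simeq H_1(C_N(\CD^0))\oplus\bigoplus_i\Zl/(p_i+1).\]
Decompose $C_N(\CD)$ by Atkin--Lehner signs $(\epsilon_p)$. In the notation of Lemma~\ref{cusps}, $(\alpha_p^*+\epsilon_p\beta_p^*)e_{0,0}=(p+\epsilon_p)(e_{0,1}+\epsilon_pe_{1,0})$. So each summand is the Koszul complex of the three numbers $p+\epsilon_p$ on $\Zl$, with one basis vector for each level $d\mid N$. This vector has degree zero exactly when $\epsilon_p=-1$ for some $p\mid d$, and these vectors span the summand of $C_N(\CD^0)$. There are four cases.
\begin{itemize}
\item If all signs are $-1$, only $d=1$ is omitted, and $H_1=(\Zl/(p_1-1,p_2-1,p_3-1))^2$.
\item If only $\epsilon_{p_i}=1$, we get the tensor product of $\Zl\xrightarrow{p_i+1}\Zl$ with $\Zl^2\xrightarrow{(p_j-1,\,p_k-1)}\Zl$. Its $H_1$ is $\Zl/(p_i+1)\oplus\Zl/(p_i+1,p_j-1,p_k-1)$.
\item If only $\epsilon_{p_i}=-1$, we get the Koszul complex of $p_j+1$ and $p_k+1$, and $H_1=\Zl/(p_j+1,p_k+1)$.
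\item If all signs are $1$, the complex is zero.
\end{itemize}
Adding these groups completes the proof.\qed

\end{document}
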